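\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pe}[1]{\langle#1\rangle}

\begin{document}

\title[Trace class perturbations of normal operators]{Hyperinvariant subspaces for trace class perturbations of normal operators: a short proof, and a counterexample to decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every non-scalar trace class perturbation of a normal operator has a non-trivial closed hyperinvariant subspace. This contains the first assertion of the main theorem of Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG}. The second assertion of that theorem, on decomposability, is false as stated. We construct a rank-one counterexample and give a short proof of a corrected version.
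\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Halmos} asked whether a rank-one perturbation of a normal operator must have a non-trivial closed invariant subspace, and Pearcy \cite[Problem 8K]{Pearcy} singled out the diagonal case. Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP07,FJKP11} obtained hyperinvariant subspaces and decomposability results when the Fourier coefficients of the perturbation lie in $\ell^{2/3}$. Fang and Xia \cite{FX} found hyperinvariant subspaces for finite rank perturbations with coefficients in $\ell^1$, and Putinar and Yakubovich \cite{PY} studied decomposability by means of a perturbation matrix. Here an operator $T$ is called \emph{decomposable} if, whenever two open sets $U_1,U_2$ cover $\C$, the space is the sum of two closed invariant subspaces $H_1,H_2$ with $\sigma(T|_{H_i})\subseteq U_i$.

\medskip

To describe the result of \cite{GG}, fix an orthonormal basis $(e_n)_{n\ge1}$ of a separable, infinite dimensional complex Hilbert space $H$, and write $(u\otimes v)x=\pe{x,v}u$. Let $\Lambda=(\lambda_n)$ be a bounded sequence, let $D_\Lambda e_n=\lambda_ne_n$, and let $u_k=\sum_n\alpha_n^{(k)}e_n$ and $v_k=\sum_n\beta_n^{(k)}e_n$ be non-zero vectors with
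\begin{equation}\label{log}
\sum_{n,k}|\alpha_n^{(k)}|^2\log\Big(1+\frac1{|\alpha_n^{(k)}|}\Big)+\sum_{n,k}|\beta_n^{(k)}|^2\log\Big(1+\frac1{|\beta_n^{(k)}|}\Big)<\infty,
\end{equation}
where vanishing coefficients are omitted. The main theorem of \cite{GG} makes two assertions about the operator
\begin{equation}\label{T}
T=D_\Lambda+\sum_{k\ge1}u_k\otimes v_k .
\end{equation}
\begin{itemize}
\item[(H)] If $T$ is not scalar, it has a non-trivial closed hyperinvariant subspace.
\item[(D)] If $\sigma_p(T)$ and $\sigma_p(T^*)$ are at most countable, $T$ is decomposable.
\end{itemize}
We prove (H) in full. We do not prove (D) as stated, because it is false: we disprove it and supply a replacement.

Condition \eqref{log} makes the coefficients square summable. Hence $T=D_\Lambda+AB$, where $A=\sum_ku_k\otimes e_k$ and $B=\sum_ke_k\otimes v_k$ are Hilbert--Schmidt. Put
\[
a_n=\|A^*e_n\|=\Big(\sum_k|\alpha_n^{(k)}|^2\Big)^{1/2},\qquad b_n=\|Be_n\|=\Big(\sum_k|\beta_n^{(k)}|^2\Big)^{1/2}.
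\]
Let $Z(T)$ be the set of $z\notin\Lambda$ at which the series
\begin{equation}\label{M}
M(z)=\sum_n\frac{Be_n\otimes A^*e_n}{\lambda_n-z}
\end{equation}
converges absolutely and $I+M(z)$ is not invertible. At these points the equation $Tx=zx$ has a formal solution, which need not belong to $H$.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N$ be a normal operator and $K$ a trace class operator on $H$. If $N+K$ is not a scalar multiple of the identity, it has a non-trivial closed hyperinvariant subspace.
\item[(b)] Let $T$ be given by \eqref{T} and satisfy \eqref{log}. If $Z(T)$ is at most countable, then $T$ is decomposable. The same holds if $\sigma_p(T)$ and $\sigma_p(T^*)$ are at most countable and one of $\sum a_n$, $\sum b_n$ is finite.
\item[(c)] There is a non-decomposable operator $T=D_\Lambda+u\otimes v$ such that $\sigma_p(T)$ and $\sigma_p(T^*)$ are at most countable and the Fourier coefficients of $u$ and $v$ lie in $\ell^p$ for every $p>1$.
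\end{enumerate}
\end{theorem*}

Part (a) contains (H) and does not need \eqref{log}. Part (c) refutes (D). Indeed, $u\otimes v=\sum_k(2^{-k}u)\otimes(3\cdot2^{-k}v)$, and this representation satisfies \eqref{log} because $t^2\log(1+1/t)\le t^{3/2}$. Together, (b) and (c) show that $p=1$ is the exact threshold for (D) on the scale $\ell^p$. The example also invalidates a step on which the proofs of both (H) and (D) in \cite{GG} depend; see Remark \ref{gap}.

\medskip

The closest earlier work on (a) is due to Guo, Jiang, Wang and Zhu \cite{GJWZ}, who solved the problems of Halmos and Pearcy. They show that $N+K$ has a hyperinvariant half-space when $\sigma(N)$ has positive analytic capacity. With the reduction in the proof of \cite[Theorem 3.2]{JJW}, this already implies (a). So the statement (a) is not new, and our contribution to it is the proof.

The argument of \cite{GJWZ} takes some forty pages. It uses the weak type inequality for the Cauchy transform, the existence and continuity in capacity of vector-valued principal values, a point evaluation estimate of Aleman, Richter and Sundberg \cite{ARS}, and a calculus of spectral integrals. Of these we keep only the weak type inequality, which rests on Tolsa's theorem, and we apply it only to finite sums. It is our one deep ingredient in (a), and under a slightly stronger hypothesis than \eqref{log} it can be dropped too (Remark \ref{elementary}). We share with \cite{GJWZ} the factorization $K=AB$, the Gaussian passage to vector-valued sums, and the use of disjoint discs for $T$ and $T^*$. The function $I+M(z)$ is the perturbation matrix of \cite{FX,PY,GG}.

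\medskip

The plan is as follows. We construct neither idempotents nor local resolvents. Suppose instead that $(T-z)h(z)=y$ has approximate polynomial solutions on a disc for every $y$. Then $I+M(z)$ has a polynomial inverse, up to an error that is a Cauchy sum of small mass. Such a sum cannot stay large along a long arc, so the maximum principle bounds $Bh$ (Section \ref{sec3}). This bound is impossible near the essential spectrum (Section \ref{sec4}), and (a) follows by duality. Parts (b) and (c) are proved in Section \ref{sec5}, independently of Sections \ref{sec3} and \ref{sec4}.

\section{Preliminaries}

We write $\mathcal C_2$ for the Hilbert--Schmidt class, $\|\cdot\|_2$ for its norm, $\sigma_e$ for the essential spectrum, and $F^*=\{\bar z:z\in F\}$. Polynomials have coefficients in $H$ unless otherwise stated. The following subspaces, and their duality, go back to Bishop \cite{Bishop}.

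\begin{definition}
For a bounded operator $T$ and a closed disc $F$, let $\M_T(F)$ be the set of $y\in H$ for which there are polynomials $h_j$ with $(T-z)h_j(z)\to y$ uniformly on $F$.
\end{definition}

This is a closed subspace. It is hyperinvariant, since we may replace $h_j$ by $Sh_j$ for any $S$ commuting with $T$.

\begin{lemma}\label{duality}
Let $F_1,F_2$ be disjoint closed discs. If $\M_{T^*}(F_2^*)\ne H$, then $\M_T(F_1)\ne\{0\}$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is a bounded functional $L$ on $C(F_2^*,H)$ that annihilates $(T^*-z)h(z)$ for every polynomial $h$, but does not annihilate all constants. Define $x\neq0$, and $k(w)$ for $w\notin F_2$, by
\[
\pe{y,x}=L(y),\qquad \pe{y,k(w)}=L\Big(\frac{y}{z-\bar w}\Big)\qquad(y\in H).
\]
Then $k$ is analytic. Since $y/(z-\bar w)$ is a uniform limit of polynomials on $F_2^*$,
\[
\pe{y,(T-w)k(w)}=L\Big(\frac{(T^*-z)y}{z-\bar w}+y\Big)=\pe{y,x}.
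\]
Thus $(T-w)k(w)=x$ near $F_1$. The Taylor polynomials of $k$ at the centre of $F_1$ show that $x\in\M_T(F_1)$.
\end{proof}

Part (a) uses the following known inequality.

\begin{theorem}[Weak type inequality]\label{weak}
There is an absolute constant $C_0$ with the following property. Every compact connected set $\Gamma\subset\C$ of diameter $d>0$ supports a probability measure $\nu$ without atoms such that
\[
\nu\Big\{z:\Big|\sum_{n=1}^m\frac{c_n}{\lambda_n-z}\Big|>t\Big\}\le\frac{C_0}{td}\sum_{n=1}^m|c_n|
\]
for all $t>0$, $m\ge1$ and $c_n,\lambda_n\in\C$.
\end{theorem}

In detail, the analytic capacity of $\Gamma$ is at least $d/4$. By Tolsa's theorem \cite{Tolsa}, $\Gamma$ therefore supports a positive measure $\mu$, of mass at least an absolute multiple of $d$, such that discs of radius $r$ have measure at most $r$ and the truncated Cauchy operators have norm at most $1$ on $L^2(\mu)$. For such $\mu$, these operators map finite measures into $L^{1,\infty}(\mu)$ with an absolute bound \cite{NTV}. One takes $\nu=\mu/\mu(\Gamma)$. See also \cite[Chapters 2, 4 and 6]{TolsaBook}.

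\medskip

The rest of this section is needed only for (b) and (c). For a closed set $F$, let $H_T(F)$ be the set of $x$ such that $(T-z)k(z)=x$ for some analytic $k:\C\setminus F\to H$. The operator $T$ has \emph{Bishop's property} $(\beta)$ if, for analytic $H$-valued functions $h_j$ on any open set, $(T-z)h_j(z)\to0$ locally uniformly implies $h_j\to0$ locally uniformly. We use three standard facts \cite[Sections 1.2 and 2.5]{LN}.
\begin{itemize}
\item Normal operators have $(\beta)$.
\item If $T$ and $T^*$ have $(\beta)$, then $T$ is decomposable.
\item If $T$ is decomposable, then each $H_T(F)$ is closed, and $H_T(F_1)\cap H_T(F_2)=\{0\}$ for disjoint closed sets $F_1,F_2$.
\end{itemize}
We also use a special case of the Cartwright--Levinson theorem \cite[Chapter VII]{Koosis}.

\begin{theorem}\label{CL}
Let $g\in C(\T)$ satisfy $\hat g(-m)=O(e^{-\varepsilon m/\log m})$ as $m\to+\infty$, for some $\varepsilon>0$. If $g$ vanishes on an arc, then $g=0$.
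\end{theorem}

The last lemma is a version for circles of an estimate used for lines in \cite{FX,GG}.

\begin{lemma}\label{radii}
Let $z_0\in\C$ and $d_n(r)=\big|\,|\lambda_n-z_0|-r\big|$, and let $t_n\ge0$ be summable. Then $\sum t_n^2/d_n(r)^2<\infty$ for almost every $r>0$. If moreover $\sum t_n\log(1+1/t_n)<\infty$, then $\sum t_n/d_n(r)<\infty$ for almost every $r>0$.
\end{lemma}

\begin{proof}
The set $\{r:d_n(r)<t_n\}$ has measure at most $2t_n$, so almost every $r$ lies in only finitely many of these sets. Over the part of a fixed bounded interval where $d_n\ge t_n$, the integral of $t_n^2/d_n^2$ is at most $2t_n$, and that of $t_n/d_n$ is $O(t_n+t_n\log(1+1/t_n))$. Now sum over $n$.
\end{proof}

\section{A maximum principle for Cauchy sums}\label{sec3}

The next lemma says that the set where a Cauchy sum of small mass is large can be ignored when bounding a polynomial. Principles of this kind are familiar from the theory of bounded point evaluations \cite{Thomson,ARS}.

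\begin{lemma}\label{max}
There is an absolute constant $\delta>0$ with the following property. Let $\lambda_1,\dots,\lambda_m\in\C$, and let $\sigma_1,\dots,\sigma_m$ be polynomials with coefficients in some Hilbert space such that $\sum_n\|\sigma_n(z)\|\le\delta$ on $\T$. Put
\[
\Phi(z)=\sum_{n=1}^m\frac{\sigma_n(z)}{\lambda_n-z}.
\]
Let $p$ be a polynomial with $\|p(z)\|\le R$ at every $z\in\D\setminus\{\lambda_1,\dots,\lambda_m\}$ where $\|\Phi(z)\|\le1/2$. Then $\|p(z)\|\le R$ for all $|z|\le1/4$.
\end{lemma}

\begin{proof}
Suppose that $\|p(z_0)\|>R$ with $|z_0|\le1/4$. By the maximum principle, the component of $\{\|p\|>R\}$ containing $z_0$ is unbounded. So it contains a path $\Gamma\subset\{|z|\le1/2\}$ from $z_0$ to the circle $|z|=1/2$. The diameter of $\Gamma$ is at least $1/4$, and $\|\Phi\|>1/2$ on $\Gamma$ except at the points $\lambda_n$. Let $\nu$ be the measure given by Theorem \ref{weak}.

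Since $\int_0^\infty\min(1,a/s^2)\,ds=2\sqrt a$, we have
\begin{equation}\label{half}
\int\Big|\sum_n\frac{c_n}{\lambda_n-z}\Big|^{1/2}d\nu(z)\le C_1\Big(\sum_n|c_n|\Big)^{1/2}
\end{equation}
for scalars $c_n$, with $C_1$ absolute. The same holds for Hilbert space vectors $c_n$, with norms in place of moduli and another absolute constant $C_2$. To see this, let $\xi$ be a standard Gaussian vector in the span of the $c_n$. For $c$ in that span, $\mathbb E|\pe{c,\xi}|^{1/2}=\kappa\|c\|^{1/2}$ with $\kappa>0$ absolute, and $\mathbb E|\pe{c,\xi}|\le\|c\|$. Apply \eqref{half} to the scalars $\pe{c_n,\xi}$, take expectations, and use Jensen's inequality.

Now write $\sigma_n(z)=\sum_l\sigma_{n,l}z^l$. Cauchy's formula gives $\sum_n\|\sigma_{n,l}\|\le\delta$ for each $l$. As $|z|\le1/2$ on $\Gamma$,
\[
2^{-1/2}\le\int\|\Phi\|^{1/2}d\nu\le\sum_{l\ge0}2^{-l/2}\int\Big\|\sum_n\frac{\sigma_{n,l}}{\lambda_n-z}\Big\|^{1/2}d\nu(z)\le4C_2\,\delta^{1/2}.
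\]
This is false if $\delta$ is small enough.
\end{proof}

\section{Approximate resolvents: the key estimate}\label{sec4}

\begin{theorem}\label{key}
Let $T=N+K$, with $N$ normal and $K$ trace class. If $F$ is a closed disc centred at a point of $\sigma_e(N)$, then $\M_T(F)\ne H$.
\end{theorem}

\begin{proof}
After a translation and a dilation, $F=\overline\D$. Write $K=AB$ with $A,B\in\mathcal C_2$ and $\|B\|_2\le1$, and take $\delta$ from Lemma \ref{max}. Suppose that $\M_T(\overline\D)=H$.

Choose $J$ with $\|A-\sum_{j\le J}Ae_j\otimes e_j\|_2<\delta/4$. Then choose polynomials $h_j$ with $\|(T-z)h_j(z)-Ae_j\|<\delta/(4J)$ on $\overline\D$. The $\mathcal C_2$-valued polynomial $P(z)=\sum_{j\le J}h_j(z)\otimes e_j$ satisfies
\[
\|(T-z)P(z)-A\|_2<\delta/2\qquad(z\in\overline\D).
\]
Put $R=\max_{\overline\D}\|I-BP(z)\|$. We claim that, for every polynomial $h$,
\begin{equation}\label{claim}
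\max_{|z|\le1}\|(T-z)h(z)\|<\delta/2\quad\Longrightarrow\quad\max_{|z|\le1/4}\|Bh(z)\|\le R.
\end{equation}

Fix such an $h$. By the spectral theorem, $N$ is a norm limit of operators $N'=\sum_{n=1}^m\lambda'_nQ_n$, where the $Q_n$ are mutually orthogonal projections with sum $I$. Take $N'$ so close to $N$ that the polynomials
\[
G(z)=(N'+K-z)P(z)-A,\qquad g(z)=(N'+K-z)h(z)
\]
still satisfy $\|G(z)\|_2<\delta/2$ and $\|g(z)\|<\delta/2$ on $\overline\D$. For $z\notin\sigma(N')$, put $S(z)=B(N'-z)^{-1}$. Then $S(z)(N'+K-z)=(I+S(z)A)B$. Applying this to $P(z)$ and to $h(z)$, and omitting the variable, we obtain
\begin{equation}\label{identities}
(I+SA)(I-BP)=I-SG,\qquad (I+SA)Bh=Sg.
\end{equation}
The function $\Phi=(SG,Sg)$, with values in $\mathcal C_2\oplus H$, is of the form considered in Lemma \ref{max}, with $\sigma_n=(BQ_nG,BQ_ng)$. By the Cauchy--Schwarz inequality,
\[
\sum_n\|\sigma_n\|\le\sum_n\|BQ_n\|_2\big(\|Q_nG\|_2+\|Q_ng\|\big)\le\|B\|_2\big(\|G\|_2+\|g\|\big)\le\delta
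\]
on $\T$. Consider a point of $\D\setminus\sigma(N')$ where $\|\Phi\|\le1/2$. There $I-SG$ is invertible, so $I+SA$ is onto by \eqref{identities}. As $SA$ is compact, $I+SA$ is invertible, and
\[
\|Bh\|=\|(I-BP)(I-SG)^{-1}Sg\|\le R\cdot2\cdot\tfrac12=R.
\]
Lemma \ref{max}, applied to $p=Bh$, proves \eqref{claim}.

It remains to use that $0\in\sigma_e(N)$. The spectral subspace of $N$ for the disc $|z|\le1/8$ is infinite dimensional, so it contains infinitely many mutually orthogonal non-zero reducing subspaces. Since $A\in\mathcal C_2$, the projection $Q$ onto one of them satisfies $R\|QA\|\le\delta/32$. Take $y\in QH$ with $\|y\|=\delta/4$, and a polynomial $h$ such that $r(z)=(T-z)h(z)-y$ has norm at most $\delta/32$ on $\overline\D$. Then \eqref{claim} applies to $h$. With $N_Q=N|_{QH}$, we have on the circle $|z|=1/4$
\[
Qh(z)=(N_Q-z)^{-1}y+(N_Q-z)^{-1}Q\big(r(z)-ABh(z)\big),
\]
and $\|(N_Q-z)^{-1}\|\le8$ there. Integrate over this circle and divide by $2\pi i$. The left side gives $0$ and the first term on the right gives $-y$. Hence
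\[
\frac\delta4=\|y\|\le\frac14\cdot8\cdot\Big(\frac\delta{32}+\frac\delta{32}\Big)=\frac\delta8,
\]
a contradiction.
\end{proof}

\begin{remark}\label{elementary}
For the operators \eqref{T}, Theorem \ref{weak} is unnecessary if \eqref{log} holds with $\log^2$ in place of $\log$. This covers coefficients in $\ell^p$ for any $p<2$. In that case $\sum b_n^2\log^2(2/b_n)<\infty$, with the normalization $\sum b_n^2\le1$. Take $N'$ diagonal with entries $\lambda_n'$, and expand $\Phi$ using the projections $Q_n=e_n\otimes e_n$. If $s_n$ is the norm of $(Q_nG,Q_ng)$ in $L^2(\T)$, then $\sum s_n^2\le\delta^2$, and $\|\sigma_n(z)\|\le2b_ns_n$ for $|z|\le1/2$. The set $X$ of $r\in[1/4,1/2]$ with $\big|r-|\lambda_n'|\big|>b_n^2/16$ for all $n$ has measure at least $1/8$, and
\[
\int_X\max_{|z|=r}\|\Phi(z)\|\,dr\le C\sum_nb_ns_n\log\frac2{b_n}\le C\delta\Big(\sum_nb_n^2\log^2\frac2{b_n}\Big)^{1/2}
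\]
with $C$ absolute. So if $\delta$ is small in terms of $B$, then $\|\Phi\|\le1/2$ on a whole circle $|z|=r\in X$, and the ordinary maximum principle gives \eqref{claim}. The same applies to $T^*$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec5}

\subsection{Hyperinvariant subspaces}
Let $T=N+K$ be as in (a). If $\sigma_e(N)=\{\lambda\}$, then $T-\lambda$ is compact and non-zero, so it has a non-trivial closed hyperinvariant subspace by Lomonosov's theorem \cite{Lomonosov}. Otherwise, take disjoint closed discs $F_1,F_2$ centred at two points of $\sigma_e(N)$. Theorem \ref{key}, applied to $T$ and to $T^*$, gives $\M_T(F_1)\ne H$ and $\M_{T^*}(F_2^*)\ne H$. By Lemma \ref{duality}, $\M_T(F_1)\neq\{0\}$. So $\M_T(F_1)$ is the required subspace, and (a) is proved. \qed

\subsection{Decomposability}
We first check that each hypothesis in (b) implies the following:
\begin{equation}\label{miss}
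\text{for every $z_0\in\C$, almost every circle centred at $z_0$ misses $Z(T)$.}
\end{equation}
This is clear if $Z(T)$ is at most countable. Note also that \eqref{miss} holds for $T$ if and only if it holds for $T^*=D_\Lambda^*+B^*A^*$, because the series \eqref{M} for $T^*$ at $\bar z$ is $M(z)^*$. So in the remaining case we may assume that $\sum a_n<\infty$.

By Lemma \ref{radii}, $\sum a_n^2/|\lambda_n-z|^2<\infty$ at all points of almost every circle centred at $z_0$. Let $z\in Z(T)$ be such a point. As $M(z)$ is compact, $M(z)c=-c$ for some $c\ne0$. Then $x=\sum_n\pe{Ac,e_n}(\lambda_n-z)^{-1}e_n$ belongs to $H$. It satisfies $Bx=-c\neq0$ and $(T-z)x=Ac+ABx=0$. Thus $z$ lies in the countable set $\sigma_p(T)$, and \eqref{miss} follows.

By symmetry, it now suffices to deduce from \eqref{log} and \eqref{miss} that $T$ has $(\beta)$. Let $h_j$ be analytic on an open set $U$, with $g_j(z)=(T-z)h_j(z)\to0$ locally uniformly, and let $z_0\in U$. Since $a_n\ge|\alpha_n^{(k)}|$ for all $k$, condition \eqref{log} gives $\sum a_n^2\log(1+1/a_n^2)<\infty$, and likewise for $b_n$. So Lemma \ref{radii} provides a circle $\gamma=\{|z-z_0|=r\}$ that bounds a closed disc in $U$, misses $\Lambda\cup Z(T)$, and satisfies $\sum(a_n^2+b_n^2)/d_n(r)<\infty$. The series \eqref{M} converges uniformly on $\gamma$. Hence $\|(I+M(z))^{-1}\|\le C$ on $\gamma$ for some $C$.

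For $z\in\gamma$, multiply the equation
\[
(\lambda_n-z)\pe{h_j(z),e_n}+\pe{Bh_j(z),A^*e_n}=\pe{g_j(z),e_n}
\]
by $Be_n/(\lambda_n-z)$ and sum over $n$. This gives
\[
(I+M(z))Bh_j(z)=\sum_n\frac{\pe{g_j(z),e_n}}{\lambda_n-z}\,Be_n .
\]
Since $\int_\gamma|\lambda_n-z|^{-2}|dz|\le2\pi/d_n(r)$, the Cauchy--Schwarz inequality yields
\[
\int_\gamma\|Bh_j(z)\|^2|dz|\le2\pi C^2\max_\gamma\|g_j\|^2\sum_n\frac{b_n^2}{d_n(r)}\longrightarrow0.
\]
By Cauchy's formula, $Bh_j\to0$ uniformly near $z_0$. Therefore $(D_\Lambda-z)h_j=g_j-ABh_j\to0$ locally uniformly on $U$. As $D_\Lambda$ has $(\beta)$, so does $T$. This proves (b). \qed

\subsection{The counterexample}
We build an operator with $Z(T)=\T$ and no eigenvalue on $\T$. The starting point is a Cauchy series that vanishes outside the unit disc, a phenomenon discovered by Wolff \cite{Wolff}.

\begin{lemma}\label{wolff}
There are points $\zeta_n$ with $e^{-1}\le|\zeta_n|<1$ and non-zero numbers $c_n$ such that:
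\begin{enumerate}
\item[(i)] $\sum|c_n|^p<\infty$ for every $p>0$;
\item[(ii)] $\phi(z)=\sum c_n/(\zeta_n-z)$ vanishes for $|z|\ge1$, has no zeros in $\D\setminus\{\zeta_n\}$, and satisfies $\phi(0)=1$;
\item[(iii)] $\sum|c_n||\zeta_n|^{2m}=O(e^{-\varepsilon m/\log m})$ as $m\to\infty$, for some $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, put $r_k=e^{-1/k}$, $\rho_k=e^{-1/(k+1/2)}$ and $q_k=2^k/(3k^2)$, and let $q_0=0$. The product
\[
W(z)=\prod_{j\ge1}\big(1-(z/r_j)^{2^j}\big)
\]
is analytic in $\D$ and $W(0)=1$. Its zeros $\zeta_n$ are simple, and $2^k$ of them lie on each circle $|z|=r_k$. Put $c_n=-1/W'(\zeta_n)$.

Let $r_k\le|z|\le\rho_k$. The differences $\frac1j-\frac1{j+1/2}$ and $\frac1{j-1/2}-\frac1j$ are both at least $\frac1{3j^2}$. So $|z/r_j|^{2^j}$ is at least $e^{q_j}$ for $j<k$, and at most $e^{-q_j}$ for $j>k$. For $j=k$ it is at least $e^{q_k}$ when $|z|=\rho_k$. With $\theta=\prod_{j\ge1}(1-e^{-q_j})>0$, it follows that
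\[
|W(z)|\ge\theta e^{q_k}\quad(|z|=\rho_k),\qquad |c_n|\le\theta^{-1}2^{-k}e^{-q_{k-1}}\quad(|\zeta_n|=r_k).
\]
The second bound gives (i).

The first bound, with $1-\rho_k\ge1/(k+2)$, shows that for each fixed $z$
\[
\int_{|w|=\rho_k}\frac{dw}{W(w)(w-z)}\longrightarrow0\qquad(k\to\infty).
\]
By the residue theorem, $\phi=1/W$ on $\D\setminus\{\zeta_n\}$ and $\phi=0$ off $\D$. This is (ii).

Finally, the sum in (iii) is at most $\theta^{-1}\sum_ke^{-q_{k-1}-2m/k}$. Let $m\ge2$. If $k-1\le2\log_2m$, then $2m/k$ is at least a fixed multiple of $m/\log m$. Otherwise $2^{(k-1)/2}>m$, and $q_{k-1}$ is at least a fixed multiple of $m$. In both cases $q_{k-1}/2+2m/k\ge\varepsilon m/\log m$ for a fixed $\varepsilon>0$. Since $\sum_ke^{-q_{k-1}/2}<\infty$, (iii) follows.
\end{proof}

Evaluating $\phi$ at $0$ and expanding it at infinity, we get
\begin{equation}\label{moments}
\sum_nc_n\zeta_n^{-1}=1,\qquad\sum_nc_n\zeta_n^m=0\quad(m\ge0).
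\end{equation}

\smallskip
\noindent\emph{The operator.} Let $T=D_\Lambda+u\otimes v$, with $u=\sum\alpha_ne_n$ and $v=\sum\beta_ne_n$, where the triples $(\lambda_n,\alpha_n,\overline{\beta_n})$ run through the four families below. Here $l\ge1$, $k\ge1$, and $\omega$ ranges over the $2^k$-th roots of unity.
\[
\begin{array}{c|ccc}
&\lambda&\alpha&\overline\beta\\ \hline
1&\zeta_l&|c_l|^{1/2}&c_l|c_l|^{-1/2}\\
2&1/\zeta_l&|c_l|^{1/2}&-c_l|c_l|^{-1/2}\zeta_l^{-2}\\
3&(1+2^{-k})\omega&2^{-k}&0\\
4&(1+2^{-k})\omega&0&2^{-k}
\end{array}
\]
The sequence $\Lambda$ is bounded. By (i), and since $\sum_k2^{k(1-p)}<\infty$, the coefficients lie in $\ell^p$ for every $p>1$.

\smallskip
\noindent\emph{The point spectra.} From \eqref{moments} and the identity $\frac1{\zeta-1/z}=\frac1\zeta-\frac{\zeta^{-2}}{1/\zeta-z}$, we obtain
\[
f(z):=1+\sum_n\frac{\alpha_n\overline{\beta_n}}{\lambda_n-z}=\phi(z)+\phi(1/z)\qquad(z\notin\Lambda),
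\]
where $\phi(\infty)=0$. By (ii), the zero set of $f$ is exactly $\T$.

Suppose that $Tx=zx$ with $x\ne0$ and $z\notin\Lambda$. Then $(D_\Lambda-z)x=-\pe{x,v}u$ and $\pe{x,v}\ne0$. This forces both $f(z)=0$ and $\sum|\alpha_n|^2/|\lambda_n-z|^2<\infty$. The first condition means that $z\in\T$. But then, for every $k$, some point $(1+2^{-k})\omega$ lies within $5\cdot2^{-k}$ of $z$, and family 3 makes the series diverge. Hence $\sigma_p(T)\subseteq\Lambda$. In the same way, family 4 gives $\sigma_p(T^*)\subseteq\Lambda^*$.

\smallskip
\noindent\emph{A two-sided orbit.} Write $u=u'+u''$, where $u'$ is the component of $u$ in family 1. Define
\[
x_m=D_\Lambda^mu'\quad(m\ge0),\qquad x_m=-D_\Lambda^mu''\quad(m<0).
\]
This sequence is bounded, since $|\lambda|<1$ in family 1 and $|\lambda|>1$ in the others. Also $x_0\ne0$, and $\|x_m\|^2=O(e^{-\varepsilon m/\log m})$ as $m\to+\infty$ by (iii). The inner product $\pe{x_m,v}$ equals $\sum c_l\zeta_l^m$ for $m\ge0$, and $\sum c_l\zeta_l^{-m-2}$ for $m<0$. By \eqref{moments}, it is $1$ for $m=-1$ and $0$ otherwise. Hence $Tx_{-1}=-u''+u=x_0$, and
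\[
Tx_m=x_{m+1}\qquad\text{for all }m\in\mathbb Z.
\]

\smallskip
\noindent\emph{$T$ is not decomposable.} The formula $V\psi=\sum_m\hat\psi(m)x_m$ defines a bounded map $V:C^2(\T)\to H$ with $TV\psi=V(\zeta\psi)$, where $\zeta$ is the variable on $\T$. Let $F\subset\T$ be a closed arc. If $\psi$ is supported in $F$, then $k(z)=V\big(\psi/(\zeta-z)\big)$ is analytic off $F$ and $(T-z)k(z)=V\psi$. So $V\psi\in H_T(F)$.

Let $y\perp H_T(F)$. Choose a smooth $\psi$ supported in the interior of $F$ with $\hat\psi(0)=1$, and put
\[
g(\tau)=\big\langle V\big(\psi(\bar\tau\,\cdot\,)\big),y\big\rangle=\sum_{m\in\mathbb Z}\hat\psi(m)\pe{x_m,y}\,\tau^{-m}\qquad(\tau\in\T).
\]
This continuous function vanishes for $\tau$ near $1$, and $\hat g(-m)=O(\|x_m\|)$. By Theorem \ref{CL}, $g=0$, and in particular $\pe{x_0,y}=0$.

Thus $x_0$ lies in the closure of $H_T(F)$ for every closed arc $F$. If $T$ were decomposable, two disjoint arcs would give $x_0\in H_T(F_1)\cap H_T(F_2)=\{0\}$, a contradiction. This proves (c). \qed

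\begin{remark}\label{gap}
The example locates the error in \cite{GG}; we use the numbering of the arXiv version. Theorem 3.5 there asserts that $I+M(z)$, written $I+Y(z)X(z)$, is invertible along almost every vertical line crossing the essential spectrum. In our example, after the harmless rescaling required there, each such line meets the circle on which $f$ vanishes, and $I+M(z)$ is singular at those points.

That theorem is deduced from Lemma 3.4 of \cite{GG}, whose proof takes $U=(D_\Lambda-\xi)^{-1/2}(T-\xi)$ to have dense range when $\xi\notin\sigma_p(T)$ and $\bar\xi\notin\sigma_p(T^*)$. However, the vector $y=((D_\Lambda-\xi)^{-1/2})^*v$ belongs to $H$ for the points $\xi$ considered there, and $U^*y=\overline{f(\xi)}\,v$. So the range of $U$ is not dense when $f(\xi)=0$.
\end{remark}

\section*{An open question}

The operator in (c) has countably many eigenvalues, coming for instance from family 3. We do not know whether they can be removed.

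\begin{question}
Let $T$ be given by \eqref{T} and satisfy \eqref{log}. If neither $T$ nor $T^*$ has an eigenvalue, must $T$ be decomposable?
\end{question}

\end{document}
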